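\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\CC{{\cal C}}
\def\KK{{\cal K}}
\def\LL{{\cal L}}
\begin{document}
\title{Fractional min-max relations for directed cycles in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
For a digraph $D$, let $\nu(D)$ be the maximum number of vertex-disjoint directed cycles,
$\tau(D)$ the minimum number of vertices meeting all directed cycles, and $\tau^*(D)$ their common fractional relaxation.
We prove that $\tau^*(D)\le 3\nu(D)$ if $D$ is planar. This holds for all uncrossable families of cycles and
improves the constant $3.49$ of Schlomberg [ICALP 2024].
We also disprove the conjecture of Goemans and Williamson that $\tau(D)\le\frac32\tau^*(D)$ for planar digraphs:
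the ratio can be arbitrarily close to two.
The same construction gives a planar digraph with $\nu(D)=2$ and $\tau(D)=5$.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A packing problem and its covering counterpart are often compared through the linear program that lies between them.
We study this comparison for directed cycles.
If $D$ is a digraph, let $\nu(D)$ be the largest size of a collection (packing) of vertex-disjoint directed cycles, and
$\tau(D)$ the smallest size of a set (transversal) of vertices meeting every directed cycle.
Let $\tau^*(D)$ be the smallest total weight of a non-negative weighting of the vertices
in which every directed cycle has weight at least one.
Then $\nu(D)\le\tau^*(D)\le\tau(D)$.

Reed, Robertson, Seymour and Thomas~\cite{bib-rrst} proved that $\tau(D)$ is bounded by a function of $\nu(D)$.
For planar digraphs, the three parameters are within constant factors of each other, and
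the two inequalities above have been studied separately.
Reed and Shepherd~\cite{bib-rs} showed that $\tau^*(D)\le 28\nu(D)$ if $D$ is planar.
The constant was lowered to $15.95$ by Cames van Batenburg, Esperet and M\"uller~\cite{bib-cem},
to $5$ by Schlomberg, Thiele and Vygen~\cite{bib-stv}, and
to $(20+\sqrt{130})/9\approx 3.49$ by Schlomberg~\cite{bib-sch}.
The last two bounds apply to every {\em uncrossable} family of cycles in a planar graph.
Besides directed cycles, such families include odd cycles, cycles through a prescribed set of vertices, and
cycles with exactly one demand edge, which encode the fully planar disjoint paths problem.
We lower the constant to $3$ for all uncrossable families (Theorem~\ref{thm-upper}).
The corresponding packing can be found efficiently (Corollary~\ref{cor-alg}).

For the second inequality, Goemans and Williamson~\cite{bib-gw} proved that $\tau(D)\le 3\tau^*(D)$ if $D$ is planar, and
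Berman and Yaroslavtsev~\cite{bib-by} replaced $3$ by $2.4$.
Goemans and Williamson conjectured that $\tau(D)\le\frac32\tau^*(D)$ for every planar digraph; see also~\cite{bib-elm}.
We show that the conjecture is false, and that no constant smaller than two works,
even for orientations of $4$-regular planar graphs (Theorem~\ref{thm-lower}).
For these digraphs, two is the exact constant (Corollary~\ref{cor-degree}).

Both results come from the notion of a {\em cloud}, which Kr\'al', Sereni and Stacho~\cite{bib-kss} introduced to bound transversals of odd cycles.
A cloud is a connected cluster of touching faces.
Their idea is to connect each cloud by a set of vertices whose size is proportional to the number of disjoint faces in it,
using a face of small degree in an auxiliary plane graph, and then to pay a constant per cloud for the other cycles that touch it.
For the upper bound, we form clouds from the cycles of an optimum fractional packing and we connect them {\em fractionally}.
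A closed walk through a cloud then costs only half of its length.
Our induction contracts the neighborhood of a face,
as Puhlmann and Schlomberg~\cite{bib-ps} do in their improvement of~\cite{bib-kss}.
For the lower bound, we build a cloud shaped like a ring in which every interval is surrounded by a directed cycle.
A transversal has to pay for almost the whole ring, while a fractional transversal pays for half of it.
This is the same saving as in the well-known example of a cycle for the cut relaxation of the spanning tree problem.

We do not determine the optimal constants for all planar digraphs.
The constant for $\tau/\tau^*$ now lies between $2$ and $2.4$.
For $\tau^*/\nu$, the best lower bound known for uncrossable families is two~\cite{bib-sch}, and
we have no reason to think that three is optimal.
The arc version of the problem has no gap at all:
by the theorem of Lucchesi and Younger~\cite{bib-ly}, the minimum number of arcs meeting all directed cycles of a planar digraph
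equals the maximum number of arc-disjoint directed cycles.

A related question is Jones' conjecture~\cite{bib-kll},
which states that the cycles of an undirected planar graph with at most $k$ disjoint cycles can be met by $2k$ vertices.
It is known that $3k$ vertices suffice~\cite{bib-cfs,bib-myz}.
For planar digraphs, the largest ratio $\tau/\nu$ that we know of in the literature is two (see~\cite{bib-stv,bib-sch}).
Our construction attains $5/2$, so the directed analogue of Jones' conjecture fails.

\section{Notation}

Graphs and digraphs are finite and loopless; a loop can be subdivided without changing any of our parameters.
The {\em interior} of a cycle in a plane graph is the bounded open region that it encloses.
A {\em corner} at a vertex $v$ of a plane graph is the angle between two consecutive edges at $v$.
The {\em length} of a face of a connected plane graph is the length of its boundary walk, which equals its number of corners.

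We work with an arbitrary family $\CC$ of cycles in a graph or digraph.
The parameters $\nu(\CC)$, $\tau(\CC)$ and $\tau^*(\CC)$ are defined as in Section~\ref{sec-intro},
with the members of $\CC$ in place of directed cycles.
A {\em fractional packing} assigns a weight $x(C)\ge 0$ to each $C\in\CC$ so that
the cycles through any vertex have total weight at most one.
By linear programming duality, $\tau^*(\CC)$ is the maximum total weight of a fractional packing.

\subsection{Uncrossable and laminar families}

Following Goemans and Williamson~\cite{bib-gw}, we call $\CC$ {\em uncrossable} if it has the following property.
Whenever $C_1,C_2\in\CC$ and $P_2$ is a path in $C_2$ that shares only its ends with $C_1$,
there is a path $P_1$ in $C_1$ between these ends such that $P_1+P_2\in\CC$ and
$(C_1-P_1)+(C_2-P_2)$ contains a member of $\CC$.
The directed cycles of a digraph form an uncrossable family, and so do the other examples in Section~\ref{sec-intro};
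proofs can be found in~\cite{bib-stv}.

A family of cycles in a plane graph is {\em laminar} if the interiors of any two of them are disjoint or nested.
Uncrossability enters our arguments only through the next result of Schlomberg, Thiele and Vygen~\cite{bib-stv},
which is also stated in~\cite[Section~2]{bib-sch}.

\begin{proposition}
\label{prop-laminar}
Every uncrossable family $\CC$ of cycles in a plane graph has a fractional packing of weight $\tau^*(\CC)$
in which the cycles of positive weight form a laminar family.
Such a packing can be computed in polynomial time, given an oracle that finds a shortest member of $\CC$ for any non-negative edge lengths.
\end{proposition}

\section{Connectors in clouds}
\label{sec-clouds}

We treat clouds through their incidence graphs.
So, a {\em cloud} is a connected simple plane bipartite graph $B$ with parts $A\not=\emptyset$ and $L$.
The elements of $A$ are called {\em nodes} and those of $L$ {\em links}.
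In the application, the nodes are cycles with disjoint interiors and the links are their vertices.
The set of nodes adjacent to a link $e$ is denoted by $N(e)$.
Two distinct nodes {\em touch} if they are adjacent to a common link.
For $I\subseteq A$, let $N[I]$ consist of $I$ and all nodes that touch a node of $I$; we write $N[v]$ for $N[\{v\}]$.
A set of nodes is {\em independent} if no two of them touch, and
$\alpha(X)$ is the largest size of an independent subset of $X\subseteq A$.

A set $U\subseteq A$ {\em splits} $X\subseteq A$ if both $X\cap U$ and $X\setminus U$ are non-empty.
A {\em connector} of $X$ is a non-negative weighting of the links such that, for every $U$ that splits $X$,
the links $e$ for which $U$ splits $N(e)$ have total weight at least one.
The {\em cost} of a connector is the sum of all its weights, and $\kappa(X)$ is the minimum cost of a connector of $X$.
We set $\alpha(B)=\alpha(A)$ and $\kappa(B)=\kappa(A)$.

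A {\em tour} is a cyclic sequence of nodes, possibly with repetitions, in which consecutive nodes touch.
Each step of a tour is assigned to a link adjacent to both of its ends, and the {\em length} of the tour is its number of steps.
We use three rules for building connectors.
\begin{description}
\item[C1] If $X\cap X'\not=\emptyset$, then the sum of a connector of $X$ and a connector of $X'$ is a connector of $X\cup X'$.
\item[C2] A connector of $X$ that gives weight at least one to a link $e$ with a neighbor in $X$ is a connector of $X\cup N(e)$.
          In particular, $\kappa(N(e))\le 1$.
\item[C3] Giving each link weight $1/2$ for every step of a tour assigned to it yields a connector of the set of visited nodes.
\end{description}
The first two rules hold because a set that splits the union of two intersecting sets splits one of them.
The third holds because a tour enters and leaves every set that splits its nodes.

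We begin with sets of pairwise touching nodes.
The first lemma can be read off from the description of cliques in map graphs by Chen, Grigni and Papadimitriou~\cite{bib-cgp};
we give a direct proof.

\begin{lemma}
\label{lm-clique}
If $X$ is a set of nodes of a cloud and $\alpha(X)=1$, then $\kappa(X)\le 2$.
\end{lemma}

\begin{proof}
Disregard all nodes outside $X$.
If $|X|\le 4$, use a tour that visits each node once.
Otherwise, some link $e$ has at least three neighbors, since the cloud contains no subdivision of $K_5$.
We may assume that there is a node $u\notin N(e)$.
As $u$ touches all other nodes, we can choose an inclusion-wise minimal set of links $e_1,\ldots,e_t$ adjacent to $u$ with
$N(e)\subseteq N(e_1)\cup\cdots\cup N(e_t)$.

Suppose that $t\le 2$. Every node $u'$ is then adjacent to some $e_i$.
Indeed, if $u'$ is not, the three connected sets $\{e\}$, $\{u,e_1,\ldots,e_t\}$, and $u'$ with its links, are disjoint, and
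together with three nodes of $N(e)$ they form a $K_{3,3}$ minor.
So, weight one on each $e_i$ is a connector of $X$.

Suppose that $t\ge 3$. By minimality, for each $i$ there is a node $p_i\in N(e)$ adjacent to $e_i$ and to no other $e_j$.
The paths $e\,p_i\,e_i\,u$ divide the plane into $t$ regions, each bounded by two of them.
Assume that there is a node $u'\notin N(e)\cup\{u\}$.
It lies in one of the regions; choose $j$ so that the path through $p_j$ does not bound this region.
A link adjacent to $u'$ either lies inside the region or is equal to some $e_i$ with $i\not=j$.
In neither case is it adjacent to $p_j$, although $u'$ touches $p_j$.
Hence $X=N(e)\cup\{u\}$, and weight one on $e$ and on $e_1$ is a connector of $X$.
\end{proof}

Let $I$ be an independent set that consists of a single node, or of two nodes that touch a common node.
We call $I$ {\em reducible} if at least one of the following holds:
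\begin{description}
\item[R1] $\kappa(N[I])\le 3|I|-1$, or
\item[R2] $\kappa(N[I])\le 3|I|$ and $\alpha(N[I])>|I|$.
\end{description}
The auxiliary plane graph in the next proof is a variant of those used in~\cite{bib-kss,bib-sch,bib-ps}.

\begin{lemma}
\label{lm-reducible}
Every cloud has a reducible set.
\end{lemma}

\begin{proof}
Assume that a cloud $B$ has none. Then
\begin{equation}
\kappa(N[v])>3\qquad\mbox{for every node $v$.}\label{eq-three}
\end{equation}
Indeed, if $\kappa(N[v])\le 3$, then $\{v\}$ satisfies R2 when $\alpha(N[v])\ge 2$, and R1 by Lemma~\ref{lm-clique} when $\alpha(N[v])=1$.
In particular, $B$ has more than two nodes.

We define a plane multigraph $H$ whose vertices are the nodes of $B$.
For each link of degree $k\ge 2$, draw a cycle of length $k$ through its neighbors in their cyclic order,
closely following the edges at the link, so that the cycle bounds a face containing the link.
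Remove all links and all edges of $B$.
Finally, as long as there is a face of length two, delete one of its two edges.
The graph $H$ is connected and loopless, and its faces have length at least three.
Each link $e$ of degree at least four still has a face of its own, bounded by a cycle with vertex set $N(e)$.
We call such faces and their corners {\em full}.
Two nodes touch if and only if they are adjacent in $H$ or lie on a common full face.

A corner is {\em large} if its face has length at least four.
Let $d(v)$ be the degree of $v$ in $H$ and $g(v)$ the number of large corners at $v$.
We next define a tour $T_v$ that gives a connector of $N[v]$.

If $g(v)=0$ and the edges at $v$ are $vu_1,\ldots,vu_d$ in cyclic order, let $T_v$ be the tour $v\,u_1\ldots u_d\,v$.
If $g(v)\ge 1$, the large corners cut the cyclic sequence of edges at $v$ into $g(v)$ fans.
In a fan $vu_1,\ldots,vu_j$, consecutive edges lie on a triangle, so $v\,u_1\ldots u_j\,v$ is a closed walk of length $j+1$ in $H$.
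Let $T_v$ be the concatenation of these walks in cyclic order.
Each large corner {\em owns} two steps of $T_v$, namely the last step of the fan before it and the first step of the fan after it.
No step is owned by two corners.
We assign both steps owned by a full corner to the link of its face, and the remaining steps to arbitrary suitable links.
The link of every full corner at $v$ thus receives weight at least one.
By C2 and C3, $T_v$ gives a connector of $N[v]$ of cost $(d(v)+\max\{g(v),1\})/2$.
Hence, by (\ref{eq-three}),
\begin{equation}
d(v)+\max\{g(v),1\}\ge 7\;\mbox{.}\label{eq-seven}
\end{equation}
So, $d(v)\ge 4$ for every node $v$; moreover, $g(v)\ge 3$ if $d(v)=4$, and $g(v)\ge 2$ if $d(v)=5$.

Consider a node $v$ of degree four with exactly $b$ full corners, where $1\le b\le 3$.
These corners are incident with at least $b+1$ of the edges at $v$.
Weight one on their links and on one link for each of the remaining edges gives a connector of $N[v]$ of cost at most three,
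contrary to (\ref{eq-three}).
Therefore, {\em if a node $v$ of degree four has a corner that is not full, then it has no full corner}.
In that case, $N[v]$ consists of $v$ and its neighbors in $H$, and these are four distinct nodes, again by (\ref{eq-three}).

Call $v$ {\em poor} if $(d(v),g(v))$ is one of $(4,3)$, $(4,4)$ and $(5,2)$, and {\em rich} otherwise.
Call $v$ {\em bad} if $(d(v),g(v))=(4,3)$.
We {\em claim} that if $v\,a\,w\,b$ is the boundary walk of a face of length four and $v$ is bad, then $w$ is rich.

The node $v$ has a triangular corner, so it has no full corner and it has four distinct neighbors.
If $w=v$, the boundary walk would traverse the only edge between $v$ and $a$ twice in succession, which is impossible as $d(a)\ge 4$.
If $w$ were a neighbor of $v$, the tour $v\,a\,w\,b\,v$ together with one link joining $v$ to its fourth neighbor
would give $\kappa(N[v])\le 3$.
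So, $I=\{v,w\}$ is an independent set of two nodes, and both of them touch $a$.

Assume that $w$ is poor.
Delete from $T_v$ and from $T_w$ the steps owned by the corners of $v$ and $w$ in the face under consideration.
Each of the two tours becomes a walk between $a$ and $b$.
Since $g(v)\ge 2$ and $g(w)\ge 2$, these walks still visit $v$ and $w$, respectively, and all their neighbors in $H$.
The face is not full, so the steps owned by full corners have been kept.
Together, the two walks form a tour of length $5+(d(w)+g(w)-2)$, which gives a connector of $N[I]$. Thus,
$$\kappa(N[I])\le\frac{d(w)+g(w)+3}{2}\;\mbox{.}$$
If $d(w)+g(w)=7$, then $I$ satisfies R1.
Hence $d(w)=g(w)=4$ and $\kappa(N[I])\le 11/2$. As R2 fails, $\alpha(N[I])=2$.
The node $w$ has a corner that is not full, so $N[w]=\{w,a,b,c,c'\}$ for some nodes $c$ and $c'$.
The walk of length five obtained from $T_v$, closed up through $w$, shows that $\kappa(N[v]\cup\{w\})\le 7/2$.
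If at most one of $c$ and $c'$ lies outside $N[v]$, one more link gives $\kappa(N[I])\le 9/2$.
If both do, then they touch, since $\{v,c,c'\}$ is not independent, and adding the tour $w\,c\,c'\,w$ gives $\kappa(N[I])\le 5$.
In both cases $I$ satisfies R1. This contradiction proves the claim.

We finish by discharging.
Give each node $v$ the charge $d(v)-6$, and add $2-6/\ell$ to it for each corner at $v$ that lies in a face of length $\ell$.
By Euler's formula, the total charge is $-12$.
A corner contributes $0$ if $\ell=3$, exactly $1/2$ if $\ell=4$, and at least $4/5$ if $\ell\ge 5$.
So, the charge of $v$ is at least $d(v)-6+g(v)/2$.
For each corner of a bad node in a face of length four, move $1/6$ to this node from the node at the opposite corner.
By the claim, only rich nodes give charge away.

Each of the three large corners of a bad node now contributes at least $2/3$, so its charge is at least $-2+3\cdot 2/3=0$.
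The other poor nodes have non-negative charge and lose nothing.
A rich node $v$ loses at most $g(v)/6$.
By (\ref{eq-seven}), either $d(v)\ge 6$, or $d(v)=5$ and $g(v)\ge 3$; in both cases $d(v)-6+g(v)/2\ge g(v)/6$.
All final charges are non-negative, which is impossible.
\end{proof}

We can now bound the cost of connecting a whole cloud.

\begin{lemma}
\label{lm-cloud}
Every cloud $B$ satisfies $\kappa(B)\le 3\alpha(B)-1$.
\end{lemma}

\begin{proof}
We use induction on the number of nodes.
Let $I$ be a reducible set given by Lemma~\ref{lm-reducible}, and let $k=|I|$.
If $I$ satisfies R1 and $N[I]$ contains all nodes, then $\kappa(B)\le 3k-1\le 3\alpha(B)-1$. Assume that this is not the case.

Let $M$ be the set of links adjacent to $I$, and let $X=N[I]$.
If $I$ does not satisfy R2, choose a link $e$ that has neighbors both inside and outside $N[I]$, and add $e$ to $M$ and $N(e)$ to $X$.
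This raises $\kappa(X)$ by at most one, and the new nodes of $X$ touch no node of $I$.
In either case,
$$\kappa(X)\le 3k\qquad\mbox{and}\qquad\alpha(X)\ge k+1\;\mbox{.}$$
The set $X\cup M$ induces a connected subgraph of $B$, and all neighbors of the links of $M$ lie in $X$.
Contracting this subgraph to a new node $q$ and removing parallel edges therefore gives a cloud $B'$, which has fewer nodes than $B$.

A set of nodes of $B$ that does not split $X$ corresponds to a set of nodes of $B'$.
So, the sum of a connector of $X$ and a connector of all nodes of $B'$ is a connector of all nodes of $B$, and $\kappa(B)\le\kappa(B')+3k$.
Let $J$ be a largest independent set of $B'$.
If $q\in J$, replace $q$ by an independent set of $k+1$ nodes of $X$.
If $q\notin J$, add $I$ to $J$; no node of $J$ touches a node of $I$, since $N[I]\subseteq X$.
Both operations produce an independent set of $B$, so $\alpha(B)\ge\alpha(B')+k$. By induction,
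$$\kappa(B)\le 3\alpha(B')-1+3k\le 3\alpha(B)-1\;\mbox{.}$$
\end{proof}

\section{Digraphs with a ring of faces}
\label{sec-ring}

For $n\ge 3$, let $D_n$ be the digraph with vertices $a_i$, $b_i$ and $r_i$, where the indices are taken modulo $n$, and with the arcs
$$
\begin{array}{lll}
a_i\to a_{i+1},\qquad & a_i\to r_i,\qquad & r_i\to a_{i+1},\\
b_{i+1}\to b_i, & b_{i+1}\to r_i, & r_i\to b_i.
\end{array}
$$
To draw $D_n$ in the plane, put the vertices $a_i$ on an inner circle and the vertices $b_i$ on an outer circle, with $a_i$ and $b_i$ on the $i$-th of $n$ rays.
Put $r_i$ between the two circles and between the $i$-th and the $(i+1)$-th ray.
So, $D_n$ is an orientation of a simple $4$-regular planar graph, and all its in-degrees and out-degrees are equal to two.

The two circles are directed cycles, which we call the {\em inner} and the {\em outer} cycle.
The directed cycles $F_i=r_{i-1}\,a_i\,r_i\,b_i$ bound faces, and $F_i$ touches $F_{i+1}$ at $r_i$.
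These $n$ faces form the ring mentioned in Section~\ref{sec-intro}.
For distinct indices $i$ and $j$, the interval $F_{i+1},\ldots,F_j$ of the ring is surrounded by the directed cycle
$$C_{i,j}=r_i\,a_{i+1}\,a_{i+2}\ldots a_j\,r_j\,b_j\,b_{j-1}\ldots b_{i+1}\;\mbox{,}$$
which avoids the vertices at which the faces of the interval touch each other.

\begin{lemma}
\label{lm-ring}
For every $n\ge 3$, it holds that
$$\tau(D_n)=n,\qquad \tau^*(D_n)=\frac n2+1\qquad\mbox{and}\qquad\nu(D_n)=\max\left\{2,\left\lfloor\frac n2\right\rfloor\right\}\;\mbox{.}$$
\end{lemma}

\begin{proof}
A directed cycle that avoids the outer cycle proceeds from each $a_i$ to $a_{i+1}$, directly or through $r_i$, so it contains all vertices of the inner cycle.
Likewise, a directed cycle that avoids the inner cycle contains all vertices of the outer cycle.
Call a directed cycle {\em mixed} if it meets both.
No arc joins the inner and the outer cycle, so a mixed cycle passes from the inner to the outer cycle through some $r_i$ and returns through a different $r_j$.
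We treat the three parameters in turn.
\begin{itemize}
\item {\bf Transversals.}
      Let $S$ be a transversal, and let $k$ be the number of vertices $r_i$ outside $S$.
      If $k\le 1$, then $|S|\ge(n-1)+2$, because $S$ also meets the inner and the outer cycle.
      If $k\ge 2$, consider the $k$ cycles $C_{i,j}$ where $r_i$ and $r_j$ are cyclically consecutive among the vertices $r_\ell$ outside $S$.
      These cycles share only vertices outside $S$, and $S$ meets each of them in a vertex of the inner or the outer cycle.
      Hence $|S|\ge(n-k)+k=n$.

      Conversely, the $n$ vertices $a_1,b_2,r_2,r_3,\ldots,r_{n-1}$ form a transversal.
      They meet all cycles that are not mixed.
      A mixed cycle that avoids $r_2,\ldots,r_{n-1}$ passes from the outer to the inner cycle through $r_0$ or $r_1$, and so it contains $a_1$ or $b_2$.
\item {\bf Fractional transversals.}
      Give weight $1/n$ to each $a_i$ and each $b_i$, and weight $1/2-1/n$ to each $r_i$.
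      The total weight is $n/2+1$.
      A cycle that is not mixed has weight at least $n\cdot 1/n=1$, and a mixed cycle has weight at least $2(1/2-1/n)+2/n=1$.
      Conversely, every vertex lies on exactly two of the following $n+2$ cycles: $F_1,\ldots,F_n$, the inner cycle and the outer cycle.
      Weight $1/2$ on each of them is a fractional packing of weight $n/2+1$.
\item {\bf Packings.}
      If a packing has a cycle that contains all vertices of the inner cycle,
      then every other cycle in it contains all vertices of the outer cycle, so the packing has at most two cycles.
      The same holds with the inner and the outer cycle exchanged.
      Otherwise, all cycles of the packing are mixed, and there are at most $\lfloor n/2\rfloor$ of them since each uses two vertices $r_i$.
      The two bounds are attained by the inner and the outer cycle, and by $F_2,F_4,\ldots,F_{2\lfloor n/2\rfloor}$.
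\end{itemize}
This determines all three parameters.
\end{proof}

\section{Main results}

We first apply Lemma~\ref{lm-cloud} to the cycles of a laminar fractional packing.
The selection rule in the proof resembles the standard greedy algorithm for covering a rooted tree by upward paths.

\begin{theorem}
\label{thm-upper}
Every uncrossable family $\CC$ of cycles in a planar graph satisfies $\tau^*(\CC)\le 3\nu(\CC)$.
In particular, $\tau^*(D)\le 3\nu(D)$ for every planar digraph $D$.
\end{theorem}

\begin{proof}
Fix a drawing in the plane.
Let $x$ be a fractional packing given by Proposition~\ref{prop-laminar}, and let $\LL$ be the laminar family of cycles of positive weight.
For $C,Z\in\LL$, write $C\preceq Z$ if the interior of $C$ is contained in that of $Z$, and $C\prec Z$ if in addition $C\not=Z$.
We will repeatedly use the following fact about $C,C',Z\in\LL$:
\begin{equation}
\mbox{if $C\preceq Z$ and $C'\not\prec Z$, then $V(C)\cap V(C')\subseteq V(Z)$.}\label{eq-between}
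\end{equation}
Indeed, $C$ lies in the closure of the interior of $Z$, and laminarity implies that $C'$ avoids the interior of $Z$.

Go through $\LL$ in an order that extends $\prec$, and {\em select} a cycle $Z$ if it is vertex-disjoint from all selected cycles $C\prec Z$.
Then every $Z\in\LL$ shares a vertex with a selected cycle $C\preceq Z$, possibly with $C=Z$.
Let $\KK_1,\ldots,\KK_m$ be the components of the intersection graph of the selected cycles.

The cycles of each $\KK_i$ have pairwise disjoint interiors.
If not, there are $C,Z\in\KK_i$ with $C\prec Z$.
A path from $C$ to $Z$ in the intersection graph has two consecutive cycles $C_1$ and $C_2$ with $C_1\prec Z$ and $C_2\not\prec Z$.
By (\ref{eq-between}), $C_1$ meets $Z$, so $Z$ would not have been selected.
We can thus place a node in the interior of each cycle of $\KK_i$ and join it to the vertices of this cycle without crossings.
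The result is a cloud $B_i$, whose links are the vertices of the cycles of $\KK_i$.
An independent set of $B_i$ is a packing, and cycles from different components are vertex-disjoint. Hence,
\begin{equation}
\sum_{i=1}^m\alpha(B_i)\le\nu(\CC)\;\mbox{.}\label{eq-alpha}
\end{equation}

Assign each $Z\in\LL$ to one component $\KK_i$ that contains a cycle $C\preceq Z$ meeting $Z$, and let
$U_Z=\{C\in\KK_i: C\preceq Z\}$. This set is non-empty.
Fix $i$. We bound the weight of the cycles assigned to $\KK_i$ in two parts.
\begin{itemize}
\item {\bf The cycles $Z$ with $U_Z\not=\KK_i$.}
      Let $z$ be a connector of all nodes of $B_i$ with cost $\kappa(B_i)$, extended by zero to the other vertices of the graph.
      The set $U_Z$ splits $\KK_i$.
      By (\ref{eq-between}), a vertex that lies on a cycle of $U_Z$ and on a cycle of $\KK_i\setminus U_Z$ also lies on $Z$.
      So, the vertices of $Z$ have total $z$-weight at least one.
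      Summing over the cycles $Z$ of this kind, we obtain
      $$\sum_Z x(Z)\le\sum_Z x(Z)\sum_{v\in V(Z)}z(v)\le\sum_v z(v)=\kappa(B_i)\;\mbox{.}$$
\item {\bf The cycles $Z$ with $U_Z=\KK_i$.}
      The interiors of these cycles pairwise intersect, so they are linearly ordered by $\preceq$.
      If there is any such cycle, let $Z^*$ be the largest one, and let $v$ be a vertex that it shares with a cycle $C\in\KK_i$.
      Each $Z$ of this kind satisfies $C\preceq Z$ and $Z^*\not\prec Z$, so it contains $v$ by (\ref{eq-between}).
      Their total weight is therefore at most one.
\end{itemize}
We now sum over all components and apply Lemma~\ref{lm-cloud} and (\ref{eq-alpha}):
$$\tau^*(\CC)=\sum_{Z\in\LL}x(Z)\le\sum_{i=1}^m(\kappa(B_i)+1)\le 3\sum_{i=1}^m\alpha(B_i)\le 3\nu(\CC)\;\mbox{.}$$
\end{proof}

We turn to the lower bounds.

\begin{theorem}
\label{thm-lower}
For every $\varepsilon>0$, there is an orientation $D$ of a $4$-regular planar graph with $\tau(D)>(2-\varepsilon)\tau^*(D)$.
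For every $k\ge 1$, there is such an orientation $D$ with $\nu(D)=2k$ and $\tau(D)=5k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm-ring}, $\tau(D_n)/\tau^*(D_n)=2n/(n+2)$, which tends to two.
The same lemma gives $\nu(D_5)=2$ and $\tau(D_5)=5$, so the disjoint union of $k$ copies of $D_5$ has the second property.
\end{proof}

The conjecture of Goemans and Williamson already fails for $D_7$, which has $21$ vertices and satisfies $\tau(D_7)=7$ and $\tau^*(D_7)=9/2$.
For digraphs of small degree, the first part of Theorem~\ref{thm-lower} is tight.

\begin{corollary}
\label{cor-degree}
The smallest constant $c$ such that $\tau(D)\le c\,\tau^*(D)$ for all planar digraphs $D$ with maximum total degree at most five is $c=2$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm-lower} shows that $c\ge 2$.
Let $D$ be a planar digraph with maximum total degree at most five.
By the theorem of Lucchesi and Younger~\cite{bib-ly}, there is a number $t$ such that $D$ has $t$ arc-disjoint directed cycles and
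$t$ arcs that meet all directed cycles.
The tails of these arcs form a transversal.
Each vertex lies on at most two of the $t$ cycles, so weight $1/2$ on each of them is a fractional packing.
Hence $\tau(D)\le t\le 2\tau^*(D)$.
\end{proof}

Finally, the proof of Theorem~\ref{thm-upper} can be turned into an algorithm.
Shortest directed cycles can be found efficiently, so Proposition~\ref{prop-laminar} provides the fractional packing in polynomial time.
The number $\kappa(X)$ is the value of a linear program whose constraints can be separated by minimum cut computations.
A reducible set can thus be found by testing all sets of at most two nodes.
The induction in Lemma~\ref{lm-cloud} then constructs an independent set $J$ of a given cloud $B$ with $\kappa(B)\le 3|J|-1$.
Taking the union of these sets over all clouds gives the following.

\begin{corollary}
\label{cor-alg}
Given a planar digraph $D$, at least $\tau^*(D)/3$ vertex-disjoint directed cycles of $D$ can be found in polynomial time.
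\end{corollary}

\end{document}
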